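\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\LP}{\mathrm{LPOPT}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oB}{\overline{B}}

\title{Guarded Relaxation for $3$-Edge-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $3$-edge-connected spanning subgraph costing no more than the cheapest fractionally $5$-edge-connected one can be found in polynomial time. Hershkowitz, Klein, and Zenklusen proved that fractional connectivity $k+10$ pays for integral connectivity $k$. Kumar and Swamy, and independently Nutov, lowered this to $k+2$ for even $k$ and $k+3$ for odd $k$. We remove the extra unit for $k=3$, the smallest case in which it was still needed. The resulting guarantee is within one unit of the best possible unless $\mathrm{P}=\mathrm{NP}$. Our algorithm relaxes cut constraints that are not yet satisfied. It protects each such cut with a tight cut crossing it, which we call a guard.
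\end{abstract}

\section{Introduction}

In the $k$-edge-connected spanning subgraph problem ($k$-ECSS), the input is a multigraph $G=(V,E)$ with costs $c\in\mathbb{Q}_{\ge0}^E$. The task is to select a cheapest set of edges that $k$-edge-connects $V$, using each edge at most once. The problem is APX-hard for every $k\ge2$~\cite{Pri11}, and no approximation ratio below $2$~\cite{KV94,Jai01} is known. Fixing a root $r\in V$, its standard relaxation is
\[
\LP_k:=\min\bigl\{c^\top x:\ x(\delta(S))\ge k\ \ \forall\,\emptyset\ne S\subseteq V\setminus\{r\},\ \ x\in[0,1]^E\bigr\}.
\]

Hershkowitz, Klein, and Zenklusen~\cite{HKZ24} showed that the loss in cost can be traded for an additive loss in connectivity: they find a $k$-ECSS solution of cost at most $\LP_{k+10}$. Nutov and Cohen~\cite{NC25} reduced $10$ to $4$. The best general bound is due to Kumar and Swamy~\cite{KS25} and, independently, Nutov~\cite{Nut25}. It is $\LP_{k+2}$ for even $k$ and $\LP_{k+3}$ for odd $k$, where the odd case is handled by buying connectivity $k+1$. Both papers also give the incomparable bound $\frac32\LP_{k+1}$.

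It is conjectured that $\LP_{k+1}$ always suffices. For $k=1$ this is a classical property of spanning trees, and Fu, Klein, and Koh~\cite{FKK26} have just proved it for $k=2$. For $k=3$ the best bound of this form has remained $\LP_6$, which already pays for a $4$-edge-connected subgraph. We improve it.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that, given a $5$-edge-connected multigraph with nonnegative costs, returns a $3$-ECSS solution of cost at most $\LP_5$.
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, the index $5$ cannot be lowered to $3$. If edges could be bought repeatedly, the bound would follow by adding a spanning tree to a Christofides tour~\cite{FJ82,Wol80}, so the difficulty lies in using each edge only once. The theorem has the following polyhedral form.

\begin{corollary}\label{cor:convex}
Every fractionally $5$-edge-connected vector $y\in[0,1]^E$ is a convex combination of incidence vectors of $3$-edge-connected spanning subgraphs.
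\end{corollary}

Our improvement is for $k=3$ only. We do not obtain $\LP_{k+2}$ for odd $k\ge5$, and we indicate below which step does not extend.

Section~\ref{sec:sketch} sketches the proof. Section~\ref{sec:rounding} states the rounding theorem behind both results, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:analysis} analyzes it. Appendix~\ref{app} shows that no constant additive loss is possible when only a subset of the vertices must be connected.

\subsection{The Parity Barrier and Guards to Get Around It}\label{sec:sketch}

\paragraph{The standard approach.}
Iterative relaxation repeatedly computes an optimal LP vertex, freezes the edges of value $1$, and deletes those of value $0$. In~\cite{KS25,Nut25}, a cut constraint is dropped once the frozen edges come within two of its requirement. For us, that means three frozen edges. Every remaining constraint then involves at least four fractional edges. If the tight constraints can be uncrossed, Jain's counting argument~\cite{Jai01} supplies a new integral coordinate.

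\paragraph{The barrier.}
Let $A$ consist of two parts that are joined by two frozen edges, with one further frozen edge leaving each part. The constraints of both parts have been dropped, but that of $A$ has not. Uncrossing $A$ with a tight cut that separates the parts requires weight $5/2$ between them, and there may be only $2$. For an even requirement, the corresponding bound follows from integrality. This is the step that restricts the earlier analyses to the even case, as Nutov~\cite{Nut25} points out.

\paragraph{Getting around the barrier.}
When a tight set $B$ splits $A$ in this way, we drop the constraint of $A$, although $A$ still lacks an edge. In exchange we keep $B$ tight and call it a \emph{guard}. The remaining constraints inside $B$ then force a full unit of fractional edges to leave $A$ within $B$.

Eventually the constraints inside $B$ run out. At that point the frozen graph on $B$ is very simple, and the missing edge must cover one of its bridges. We freeze a fictitious second copy of the bridge and replace the fractional edges covering it by auxiliary edges with adjusted prices. Any final choice of auxiliary edges can be translated into at most two of the replaced edges at no extra cost. This translation uses that a cut with two frozen edges needs only one more, and it is the reason our result is limited to $k=3$.

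Several ingredients are borrowed. The uncrossing and counting scheme is Jain's~\cite{Jai01}, and minimal violated sets are used as in~\cite{WGMV95}. Our auxiliary edges are a variant of the \emph{shadows} used in tree augmentation~\cite{EFKN09}. Fictitious edges appear as ghost values in~\cite{HKZ24}, where they cost connectivity. Replacing a doubled edge by a real edge across the same cut, at a modified price, is also central to~\cite{FKK26}, within a Christofides-type algorithm.

\section{Main Rounding Theorem}\label{sec:rounding}

\begin{theorem}\label{thm:round}
Let $c\in\mathbb{Q}^E_{\ge0}$, and let $y\in[0,1]^E$ satisfy $y(\delta(S))\ge5$ for all $\emptyset\ne S\subsetneq V$. In polynomial time one can find $E'\subseteq E$ such that $(V,E')$ is $3$-edge-connected and $c(E')\le c^\top y$.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $y$ optimal for $\LP_5$. The corollary follows by the usual separation argument, as in~\cite{FKK26}.

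\begin{proof}[Proof of Corollary~\ref{cor:convex}]
If $y$ is not such a combination, some rational $c$, possibly with negative entries, satisfies $c^\top y<c(E')$ for all $3$-ECSS solutions $E'$. Apply Theorem~\ref{thm:round} to the costs $\max\{c_e,0\}$ and add every edge of negative cost. The result costs at most $c^\top y$, a contradiction.
\end{proof}

\section{Algorithm for the Rounding Theorem}\label{sec:alg}

From now on, a \emph{set} is a nonempty subset of $V\setminus\{r\}$, and a \emph{partition} has exactly two nonempty parts. We write $\oB=V\setminus B$ and $n=|V|$. Sets $S,T$ \emph{cross} if $S\cap T$, $S\setminus T$, and $T\setminus S$ are all nonempty. A set $S$ \emph{splits} $B$ if $S\cap B$ and $B\setminus S$ are both nonempty.

\paragraph{States.}
The algorithm maintains
\begin{itemize}[nosep]
\item a multigraph $H$ of \emph{frozen} edges on $V$, and an amount $p_0$ already spent;
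\item a multiset $F$ of \emph{undecided} edges, with values $x\in[0,1]^F$ and prices $p\in\mathbb{Q}_{\ge0}^F$;
\item a laminar family $\cG$ of sets, the \emph{guards}.
\end{itemize}
The edges of $H$ and $F$ need not belong to $E$. A \emph{completion} is a subset $Z\subseteq F$ such that $H\cup Z$ is $3$-edge-connected. The state is \emph{sound} if every completion $Z$ can be efficiently converted into a $3$-ECSS solution of $G$ of cost at most $p_0+p(Z)$. The \emph{value} of the state is $p_0+p^\top x$.

For disjoint $S,T\subseteq V$, let $d(S,T)$ be the number of frozen edges between them, and let $x(S,T)$ be the total value of the undecided edges between them. Put $w=d+x$, and abbreviate $d(S)=d(S,\overline S)$ and $w(S)=w(S,\overline S)$. A set is \emph{heavy} if $w(S)\ge5$, \emph{tight} if $w(S)=5$, and \emph{deficient} if $d(S)\le2$.

\paragraph{Cores and the LP.}
A \emph{core} is an inclusion-wise minimal deficient set. It is \emph{intact} if it crosses no guard. A set is \emph{active} if it contains an intact core. The algorithm solves
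\begin{equation}\label{lp}
\min\bigl\{p^\top x:\ w(S)\ge5\text{ for all active }S,\quad w(B)=5\text{ for all }B\in\cG,\quad x\in[0,1]^F\bigr\}.\tag{LP}
\end{equation}
Two more notions control when guards are created and removed.
\begin{itemize}
\item An \emph{exit} of a set $B$ is a core $A$ that crosses $B$ and satisfies $w(A\cap B,\oB)\le5/2$.
\item A set $B$ is \emph{robust} if it contains a core and every partition $(X,Y)$ of $B$ with $d(X,Y)\le2$ has a part that either contains a core or has $d$-value at least $5$. Otherwise $B$ is \emph{fragile}.
\end{itemize}

\paragraph{The algorithm.}
Start with $H=\emptyset$, $F=E$, $x=y$, $p=c$, $p_0=0$, and $\cG=\emptyset$. Then repeat the following steps. The operation of \emph{repairing} a set is defined in Section~\ref{sec:repair}.
\begin{enumerate}
\item\label{s:clean} While some inclusion-wise minimal guard $B$ is fragile: if $B$ has an exit, repair $B$; otherwise delete $B$ from $\cG$.
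\item\label{s:stop} If $F=\emptyset$, convert the empty completion into a solution of $G$ and return it.
\item\label{s:lp} Replace $x$ by an optimal vertex of \eqref{lp}.
\item\label{s:fix} If some $x_e$ is integral, remove $e$ from $F$, add it to $H$ if $x_e=1$, and go to Step~\ref{s:clean}.
\item\label{s:guard} Otherwise, find a tight active set $B$ that crosses no guard and has an intact core as an exit. If $B$ is robust or contains a guard, add it to $\cG$. If not, repair $B$.
\end{enumerate}

\section{Analysis of the Algorithm}\label{sec:analysis}

We first set up the invariants. We then show that the set sought in Step~\ref{s:guard} exists, describe the repair operation, and bound the running time.

We use submodularity and posimodularity of cut functions freely. If $S$ splits $B$ into $X=S\cap B$ and $Y=B\setminus S$, comparing edges gives
\begin{align}
w(S)&\ge w(S\cup B)+w(X,Y)-w(Y,\oB),\label{eq:up}\\
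w(S)&\ge w(S\setminus B)+w(X,Y)-w(X,\oB).\label{eq:down}
\end{align}
The same inequalities hold for $d$. If $B$ is tight, then $w(X,\oB)+w(Y,\oB)=5$, so
\begin{equation}\label{eq:heavy}
X\text{ is heavy}\iff w(X,Y)\ge w(Y,\oB).
\end{equation}

\subsection{Invariants}

\begin{lemma}\label{lem:cores}
\begin{enumerate}[(i),nosep]
\item Distinct cores are disjoint.
\item Suppose that $d(R)\le3$ and no proper subset of $R$ is deficient. Then every partition of $R$ cuts at least two frozen edges. Two partitions that each cut exactly two cannot divide $R$ into four nonempty pieces.
\item If $(P,Q)$ is a partition of a core $A$ with $d(P,Q)=2$, then $d(A)=2$ and $d(P)=d(Q)=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Two intersecting cores $A,A'$ would cross and satisfy $d(A\setminus A')+d(A'\setminus A)\le4$, contradicting minimality.

(ii), (iii) Every partition $(P,Q)$ of $R$ satisfies $6\le d(P)+d(Q)=d(R)+2d(P,Q)$. This gives the first claim of (ii), and also (iii). Four nonempty pieces would have total $d$-value at least $12$ and at most $3+2\cdot4=11$.
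\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $H$ gains edges while $\cG$ is unchanged. Then every intact core of the new state contains a guard or an intact core of the old state.
\end{lemma}
\begin{proof}
A new intact core $A'$ contains an old core $A$. If $A$ crosses a guard $B$, then $A'$ meets both $B$ and $\oB$ without crossing $B$. Hence $B\subseteq A'$.
\end{proof}

Call a tight set $B$ \emph{balanced} if every partition $(X,Y)$ of $B$ has a heavy part. By \eqref{eq:heavy}, this is equivalent to $w(X,Y)\ge\min\{w(X,\oB),w(Y,\oB)\}$ for all partitions. A state is \emph{valid} if
\begin{enumerate}[label=(V\arabic*),nosep]
\item\label{v1} every guard is tight and balanced, and
\item\label{v2} every set that contains a guard or an intact core is heavy.
\end{enumerate}
The initial state is valid, and in every valid state $x$ is feasible for \eqref{lp}.

\begin{lemma}\label{lem:valid}
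\begin{enumerate}[(i),nosep]
\item If all minimal guards are robust, then every guard is active, and every feasible solution of \eqref{lp} gives a valid state.
\item Step~\ref{s:fix} preserves validity.
\item Deleting a guard that has no exit preserves validity.
\item In a valid state, $w(S)\ge3$ for every set $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Cores inside a minimal guard are intact. Hence every guard is active and \ref{v2} holds. Let $(X,Y)$ be a partition of a guard $B$. Suppose first that $B$ is minimal. If $d(X,Y)\le2$, robustness gives a heavy part. Otherwise $w(X)+w(Y)\ge11$, which also gives one.

Now suppose that $B$ properly contains a minimal guard $B_0$. If one part contains $B_0$, it is heavy. If not, we may assume that $X\cap B_0$ is heavy. Then $w(X)\ge w(X\cup B_0)\ge5$ by \eqref{eq:up} and \eqref{eq:heavy}.

(ii) The function $w$ does not change, so Lemma~\ref{lem:growth} gives the claim.

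(iii) Let $B$ be the deleted guard, and let $S$ contain a core $A$ that becomes intact. Then $A$ crosses $B$. If $B\subseteq S$, then $S$ is heavy by \ref{v2}. Otherwise put $X=S\cap B$ and $Y=B\setminus S$. Since $A$ is not an exit, $w(X,\oB)>5/2>w(Y,\oB)$. Balance gives $w(X,Y)\ge w(Y,\oB)$, so $w(S)\ge w(S\cup B)\ge5$ by \eqref{eq:up}.

(iv) Use induction on $|S|$. We may assume that $S$ is deficient and contains neither a guard nor an intact core. Then $S$ contains a core crossing some guard $B$, and $S$ itself crosses $B$. Balance, \eqref{eq:up}, and \eqref{eq:down} give $w(S)\ge\min\{w(S\cup B),w(S\setminus B)\}\ge3$.
\end{proof}

\subsection{Progress at Fractional Vertices}

\begin{lemma}\label{lem:progress}
Suppose that all minimal guards are robust, that $F\ne\emptyset$, and that $x$ is a vertex of \eqref{lp} with no integral coordinate. Then some tight active set crosses no guard and has an intact core as an exit.
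\end{lemma}
\begin{proof}
Suppose not. Let $\chi_S\in\{0,1\}^F$ indicate the undecided edges leaving $S$. The guards are tight and active, so we can extend $\cG$ to a maximal laminar family $\cL$ of tight active sets.

\begin{claim}\label{cl:span}
For every tight active set $S$, the vector $\chi_S$ lies in the span of $\{\chi_L:L\in\cL\}$.
\end{claim}
\begin{proof}
Take a counterexample $S$ crossing as few members of $\cL$ as possible. It crosses at least one, by maximality of $\cL$. Call a set \emph{good} if it is active or has $d$-value at least $5$. Good sets are heavy.

It suffices to find $L\in\cL$ crossing $S$ such that $S\cap L$ and $S\cup L$ are both good, or $S\setminus L$ and $L\setminus S$ are both good. Indeed, by submodularity or posimodularity, the two good sets are then tight and their vectors sum to $\chi_S+\chi_L$. Each of them either has the zero vector, or is active and crosses fewer members of $\cL$ than $S$ does. So $\chi_S$ lies in the span after all.

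Note that $S\cup L$ is always active. We also need an identity. For crossing tight sets $S,T$, let $I$ be the $w$-weight of those edges leaving $S$ that have an endpoint in $T$. Checking each edge shows $w(S\cup T)+w(S\setminus T)=2w(S)+w(T)-2I$. Therefore
\begin{equation}\label{eq:I}
I\le5/2\quad\text{whenever $S\cup T$ and $S\setminus T$ are heavy.}
\end{equation}

\emph{Case 1: $S$ crosses a guard.} Let $L$ be minimal among the guards crossed by $S$. We may assume that $S\cap L$ is not good. An intact core in $S$ does not cross $L$, so it lies in $S\setminus L$, and $S\setminus L$ is active. If $L$ contains a smaller guard, that guard is not crossed by $S$. It therefore lies in $L\setminus S$, which is thus active. Otherwise $L$ is robust. By \eqref{eq:I} we have $d(S\cap L,L\setminus S)\le2$, so $L\setminus S$ is good.

\emph{Case 2: $S$ crosses no guard.} Let $L\in\cL$ cross $S$, and suppose that $L$ is not as required. Then $S\cap L$ and at least one of the two differences are inactive. We only use that $S$ and $L$ are tight, active, and cross no guard, so by symmetry we may assume that $L\setminus S$ is inactive. An intact core $A\subseteq L$ then crosses $S$.

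If $S\setminus L$ is active, \eqref{eq:I} gives $w(A\cap S,\overline S)\le5/2$, so $A$ is an exit of $S$. Otherwise an intact core $C\subseteq S$ crosses $L$. The sets $A\cap S$ and $C\cap L$ are disjoint subsets of $S\cap L$, and hence
\[
w(A\cap S,\overline S)+w(C\cap L,\overline L)\le w(S\cap L)\le10-w(S\cup L)\le5 .
\]
So $A$ is an exit of $S$, or $C$ is an exit of $L$. Each outcome contradicts our initial assumption.
\end{proof}

Since $x$ is a vertex, Claim~\ref{cl:span} gives a laminar family $\cL'\subseteq\cL$ of $|F|$ sets with linearly independent vectors. We count endpoints of undecided edges, following Jain~\cite{Jai01}.

A minimal member of $\cL'$ contains an intact core $C$. Since $x(C,\overline C)\ge3$ and all values are below $1$, it contains at least four endpoints. Next let $L\in\cL'$ have a single child $L'$. Then $\chi_L\ne\chi_{L'}$ and $(\chi_L-\chi_{L'})^\top x$ is an integer. So the two vectors differ in at least two edges, and $L\setminus L'$ contains at least two endpoints. By induction, a member with $m$ descendants, itself included, contains at least $2m+2$ endpoints. This gives more than $2|F|$ endpoints in total, a contradiction.
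\end{proof}

\subsection{Repairing a Fragile Set}\label{sec:repair}

Throughout this subsection the state is valid, and $B$ is a set that the algorithm repairs. Thus $B$ is tight and fragile, and it has an exit. It is either a minimal guard, or an active set that neither crosses nor contains a guard. In both cases:
\begin{itemize}[nosep]
\item every guard contains $B$ or is disjoint from it;
\item every core inside $B$ is intact;
\item every set containing $B$ is heavy.
\end{itemize}

\paragraph{The structure of $B$.}
Call $R\subsetneq B$ a \emph{wing} if it contains no core, $d(R,B\setminus R)=1$, and $d(R,\oB)=2$. By Lemma~\ref{lem:cores}, the frozen graph on a wing is $2$-edge-connected.

\begin{lemma}\label{lem:structure}
One of the following holds.
\begin{enumerate}[label=(\Alph*),nosep]
\item\label{cA} $B$ is a guard that contains no core, and $d(B)=5$.
\item\label{cB} $B$ contains no core, $d(B)=4$, and $B$ is the disjoint union of a wing $R$ and a set $K$ with $d(K)=3$.
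\item\label{cC} $B$ is the disjoint union of its only core $K$, which has $d(K)=2$, and one or two wings, each joined to $K$ by a frozen edge.
\end{enumerate}
In cases \ref{cB} and \ref{cC}, one of these wings $R$ satisfies
\begin{equation}\label{eq:mass}
q:=x(R,\oB)\le1\qquad\text{and}\qquad x(K,R)\ge1+q .
\end{equation}
\end{lemma}
\begin{proof}
Let $A$ be an exit of $B$ and put $P=A\cap B$. Then $2\le d(P,A\setminus B)\le d(P,\oB)\le2$. By Lemma~\ref{lem:cores}(iii), $d(P)=3$. So $P$ is a wing, and $x(P,\oB)\le1/2$.

Suppose that $B$ contains no core. Then it is not active, so it is a guard. The set $K=B\setminus P$ has $3\le d(K)=d(B)-1$, so \ref{cA} holds or \ref{cB} holds with $R=P$. Since $B$ is balanced and $w(P,\oB)\le5/2$, we have $w(K,P)\ge w(P,\oB)$. This gives \eqref{eq:mass}.

Now suppose that $B$ contains a core. As $B$ is fragile, it has a partition $(X,Y)$ with $d(X,Y)\le2$ and $d(X),d(Y)\le4$, in which neither part contains a core. Each core in $B$ contributes at least two edges to $d(X,Y)$. Hence there is only one core $K$, and there are exactly two frozen edges between $X$ and $Y$, both inside $K$. By Lemma~\ref{lem:cores}(iii), $d(K)=2$, and each of $K\cap X$ and $K\cap Y$ has exactly one frozen edge leaving $K$.

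The wing $P$ is connected in $H$ and disjoint from $K$, so we may assume $P\subseteq Y$. The two edges from $P$ to $\oB$ and the two edges to $X$ are then all the frozen edges leaving $Y$. It follows that at most two frozen edges leave $Y\setminus(P\cup K)$, one to $P$ and one to $K$. As $Y$ contains no core, $Y\setminus(P\cup K)$ is empty, and $P$ is joined to $K$.

Similarly, $X\setminus K$ has at most one frozen edge to $K$, at most two to $\oB$, and no others. So it is empty or a wing joined to $K$. This proves \ref{cC}.

If there are two wings, then $d(B)=4$ and $x(B,\oB)=1$. So each of our wings $R$ has $x(R,\oB)\le1$. Finally, $K$ is heavy, so \eqref{eq:heavy} gives $\sum_R(1+x(K,R))\ge\sum_R(2+x(R,\oB))$, summed over these wings. One of them therefore satisfies \eqref{eq:mass}.
\end{proof}

The repair changes only edges with both ends in $B$, and it never removes a frozen edge. Primes denote quantities after the repair.

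\paragraph{The repair in case \ref{cA}.}
Every partition of $B$ has $5+2d(X,Y)\ge6$, so $H[B]$ is connected. Each side of a bridge of $H[B]$ has at least two frozen edges to $\oB$. Hence no three such sides are pairwise disjoint, and contracting the $2$-edge-connected components of $H[B]$ leaves a path. By balance, each bridge is covered by undecided edges inside $B$ of total value at least $1$.

Covering a path by intervals is a totally unimodular problem. So we can find undecided edges inside $B$ that cover all bridges and have total price at most $\sum p_ex_e$, where the sum is over all undecided edges inside $B$. Freeze the chosen edges, add their price to $p_0$, and delete the other undecided edges inside $B$.

This preserves soundness and does not increase the value. Moreover, for every partition, $w(X,\oB)$ and $w(Y,\oB)$ are integers with sum $5$. Therefore
\begin{equation}\label{eq:caseA}
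w'(X,Y)\ge2\ge\min\{w(X,\oB),w(Y,\oB)\}.
\end{equation}

\paragraph{The repair in cases \ref{cB} and \ref{cC}.}
Take $K$, $R$, and $q$ as in \eqref{eq:mass}. Let $uv$ be the frozen edge with $u\in K$ and $v\in R$, and let $J$ be the set of undecided edges between $K$ and $R$. Lemma~\ref{lem:cores}(ii) applies to both $K$ and $R$.

A \emph{shore} of $K$ is a set $W\subseteq K\setminus\{u\}$ with $d(W,K\setminus W)=2$. Since $d(W)\ge3$, it contains the $K$-end of some frozen edge leaving $K$ other than $uv$. It is \emph{full} if it contains the $K$-ends of all such edges. A full shore meets every other shore, and both avoid $u$. So by Lemma~\ref{lem:cores}(ii), a full shore is comparable under inclusion with every shore. In particular, the full shores form a chain.

The \emph{depth} of $e\in J$ is the number of full shores containing its $K$-end. Then:
\begin{equation}\label{eq:depth}
\text{if $e$ is strictly deeper than $e'$, every shore containing the $K$-end of $e'$ contains that of $e$.}
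\end{equation}
Indeed, some full shore contains the $K$-end of $e$ but not that of $e'$. Any shore containing the latter must contain this full shore.

Define shores and full shores of $R$ in the same way, with $v$ in place of $u$. The repair now has three stages.

\emph{Stage 1: reserve mass $q$.} Sort $J$ by decreasing number of full shores of $R$ containing the $R$-end. Let $f$ be the first edge at which the running sum of values exceeds $q$. Let $J_0$ consist of $f$ and all later edges, and put $t=q-x(J\setminus J_0)$. Then $0\le t<x_f$, and $x(J_0)\ge1+t$ by \eqref{eq:mass}. The edges of $J\setminus J_0$ are left as they are.

\emph{Stage 2: decompose $J_0$.} A \emph{scenario} is a singleton $\{e\}\subseteq J_0$, or a pair $\{e,f\}\subseteq J_0$ with $e\ne f$.

\begin{claim}\label{cl:scen}
One can compute a distribution over scenarios $\sigma$ such that:
\begin{enumerate}[(i),nosep]
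\item $\mathbb E[p(\sigma)]\le\sum_{e\in J_0}p_ex_e$;
\item for every $j$, the probability that $\sigma$ has an edge of depth at least $j$ is at least the minimum of $1$ and the total value of such edges in $J_0$;
\item $\sigma$ is a pair with probability at least $t$;
\item for each depth, at most one edge other than $f$ of that depth occurs in the support, and at most one singleton of that depth occurs.
\end{enumerate}
\end{claim}
\begin{proof}
Lay out the edges of $J_0$ in order of decreasing depth as consecutive intervals of lengths $x_e$, starting at $0$. Select the edge whose interval contains a uniformly random point of $[0,1)$. This gives (ii).

Let $\alpha$ be the probability of selecting $f$. The unused value of $f$ is $x_f-\alpha\le1-\alpha$. The other edges have total unused value $\beta=x(J_0)-1-(x_f-\alpha)\ge t-(x_f-\alpha)$. On an event of probability $x_f-\alpha$ on which $f$ was not selected, add $f$. On an event of probability $\min\{\alpha,\beta\}$ on which $f$ was selected, add another edge, staying within the unused values. Every edge $e$ now appears with probability at most $x_e$, which gives (i). A pair appears with probability at least $\min\{x_f,t\}=t$, which gives (iii).

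Next, replace each edge other than $f$ by a fixed cheapest edge of the same depth in $J_0\setminus\{f\}$. If $\{f\}$ and another singleton of the same depth both occur, move their probability to a cheapest one of the two. This gives (iv) and preserves (i)--(iii).
\end{proof}

\emph{Stage 3: replace $J_0$.} Let $b=\min_{e\in J_0}p_e$. Remove $J_0$ from $F$, freeze a second copy of $uv$, and increase $p_0$ by $b$. For each scenario $\sigma$ in the support, add an undecided edge $g_\sigma$ of value $\Pr[\sigma]$ and price $p(\sigma)-b\ge0$. One end of $g_\sigma$ is the $K$-end of a deepest edge of $\sigma$. The other end is $u$ if $\sigma$ is a singleton, and the $R$-end of $f$ if $\sigma$ is a pair. Loops are discarded. By (iv), at most $2n$ edges are added.

\begin{lemma}\label{lem:sound}
A repair preserves soundness and does not increase the value.
\end{lemma}
\begin{proof}
Case \ref{cA} was treated above. In the other cases, the claim about the value follows from Claim~\ref{cl:scen}(i).

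Let $Z'$ be a completion of the new state, and let $\Sigma=\{\sigma:g_\sigma\in Z'\}$. Obtain $Z$ from $Z'$ by replacing the edges $g_\sigma$ with the following set $N\subseteq J_0$.
\begin{itemize}[nosep]
\item If $\Sigma$ is empty, $N$ consists of a cheapest edge of $J_0$.
\item If $\Sigma$ is nonempty and contains only singletons, $N$ is the deepest of them.
\item If $\Sigma$ contains a pair, $N=\{f,e\}$, where $e$ is the deepest edge other than $f$ occurring in $\Sigma$.
\end{itemize}
We have $p(N)\le b+\sum_{\sigma\in\Sigma}(p(\sigma)-b)$. This is clear if $\Sigma=\emptyset$ or $N\in\Sigma$. Otherwise $\Sigma$ contains $\{e\}$ and a pair $\{e',f\}$, and
\[
b+(p_e-b)+(p_{e'}+p_f-b)\ge p_e+p_f .
\]
Hence $p_0+p(Z)\le p_0'+p'(Z')$. By Claim~\ref{cl:scen}(iv), each edge occurring in $\Sigma$ either belongs to $N$ or is strictly less deep than some edge of $N$.

It remains to check that $H\cup Z$ has at least three edges leaving each set $S$ with $d(S)\le2$. If none of the new edges of $H'\cup Z'$ leaves $S$, this holds because $Z'$ is a completion. Otherwise $S$ splits $K\cup R$. Since $H[K]$ and $H[R]$ are $2$-edge-connected, there are three possibilities.
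\begin{itemize}
\item $S$ splits $K$. This uses both frozen edges leaving $S$, so $R$ lies entirely on the side of $u$. The part of $K$ on the other side is a shore, and it contains an end of some $g_\sigma\in Z'$. By \eqref{eq:depth}, an edge of $N$ leaves $S$.
\item $S$ splits $R$. Then $d(S)=2$, and $K$ lies entirely on the side of $v$. A new edge leaving $S$ must come from a pair, so $f\in N$ and $f$ leaves $S$.
\item $S$ separates $K$ from $R$. If $\Sigma$ contains a pair, then $uv$ and both edges of $N$ leave $S$. If not, the only new edge of $H'\cup Z'$ leaving $S$ is the copy of $uv$, and the edge of $N$ takes its place.\qedhere
\end{itemize}
\end{proof}

To prove validity, we first record how the repair affects partitions of $B$.

\begin{lemma}\label{lem:partitions}
In cases \ref{cB} and \ref{cC}, every partition $(X,Y)$ of $B$ satisfies one of the following, possibly after exchanging its parts:
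\begin{enumerate}[label=(\alph*),nosep]
\item\label{pa} $w'(X,Y)\ge\min\{w(X,Y),3\}$;
\item\label{pb} $Y\subsetneq K\cup R$, $d(Y,\oB)\le2$, and $w'(X,Y)\ge w(Y,\oB)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the partition does not split $K\cup R$, or if $d'(X,Y)\ge3$, then \ref{pa} holds. Otherwise $d'(X,Y)=2$ and both frozen edges lie inside $K\cup R$, because $H'[K\cup R]$ is $2$-edge-connected. There are three cases.

\emph{The two edges are the copies of $uv$.} Then we may take $Y=R$. The edges of $J\setminus J_0$ and the edges $g_\sigma$ for pairs $\sigma$ have total value at least $q$. So $w'(X,Y)\ge2+q=w(R,\oB)$, and \ref{pb} holds.

\emph{The two edges lie in $R$.} Then we may take $Y$ to be a shore of $R$. If it is not full, then $w(Y,\oB)\le1+q\le2$, and \ref{pb} holds. Suppose it is full, so that the edges of $J$ ending in $Y$ form an initial segment of the order in Stage~1. If $f$ is among them, then $w'(X,Y)\ge2+q$ as before, and \ref{pb} holds. If not, no edge of $J_0$ ends in $Y$, and \ref{pa} holds.

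\emph{The two edges lie in $K$.} Then $R$ is on the side of $u$, and the other side meets $K$ in a shore $W$. If $W$ is full, Claim~\ref{cl:scen}(ii) gives \ref{pa}. If $W$ is not full, then $d(K)=3$, so we are in case \ref{cB} and may take $Y=W$. Here $d(Y,\oB)=1$ and $x(B,\oB)=1$. So $w(Y,\oB)\le2$, and \ref{pb} holds.
\end{proof}

\begin{lemma}\label{lem:repairvalid}
A repair preserves validity.
\end{lemma}
\begin{proof}
By \eqref{eq:caseA} and Lemma~\ref{lem:partitions}, every partition of $B$ satisfies
\begin{equation}\label{eq:min}
w'(X,Y)\ge\min\{w(X,Y),\,w(X,\oB),\,w(Y,\oB)\}.
\end{equation}
A set that does not split $B$ keeps its $w$-value. In particular, guards stay tight and supersets of $B$ stay heavy. If $S$ splits $B$, then $w(S)$ changes by the same amount as $w(S\cap B,B\setminus S)$.

\emph{Condition \ref{v1}.} We need only consider a partition $(S,T)$ of a guard containing $B$, where $S$ splits $B$. If $w(S\cap B,T\cap B)$ has not decreased, the heavy part remains heavy. Otherwise, by \eqref{eq:min}, we may assume $w'(S\cap B,T\cap B)\ge w(T\cap B,\oB)$. Then \eqref{eq:up} gives $w'(S)\ge w'(S\cup B)\ge5$.

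\emph{Condition \ref{v2}.} First note that $B$ contains no core after the repair. This needs an argument only in case \ref{cC}, where such a core would contain $K$. But $H'$ has three edge-disjoint paths from $K$ to $\oB$: two through $R$, and one that starts with the other frozen edge leaving $K$.

Now let $S\supseteq D$, where $D$ is a guard or an intact core of the new state. By Lemma~\ref{lem:growth}, all supersets of $D$ were heavy before the repair. So we may assume that $S$ splits $B$. If $D$ is disjoint from $B$, then \eqref{eq:up}, \eqref{eq:down}, and \eqref{eq:min} give
\[
w'(S)\ge\min\{w(S),\,w(S\cup B),\,w(S\setminus B)\}\ge5 .
\]

Otherwise $D$ is an intact core crossing $B$. Then $B$ is not a guard, and we are in case \ref{cC}. We may assume that $w(S\cap B,B\setminus S)$ has decreased. By \eqref{eq:up}, it suffices to show
\begin{equation}\label{eq:goal}
w'(S\cap B,B\setminus S)\ge w(B\setminus S,\oB).
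\end{equation}
Lemma~\ref{lem:cores}(ii) gives $d'(D\cap B,D\setminus B)\ge2$, so the right side of \eqref{eq:goal} is at most $3$. Thus \eqref{eq:goal} follows from alternative \ref{pa} of Lemma~\ref{lem:partitions}. It also follows from alternative \ref{pb} with $Y=B\setminus S$.

The remaining possibility is \ref{pb} with $Y=S\cap B$. Then $D\cap B$ is a proper subset of $K\cup R$. It has at least two edges of $H'$ to $B\setminus D$ and at most two to $\oB$. By \eqref{eq:down} for $d'$, the set $D\setminus B$ is deficient. This contradicts the minimality of $D$.
\end{proof}

\subsection{Running Time and Proof of the Rounding Theorem}

\begin{lemma}\label{lem:run}
Every step of the algorithm can be carried out. The state remains valid and sound, and its value never increases.
\end{lemma}
\begin{proof}
Use induction on the steps. Repairs are covered by Lemmas~\ref{lem:sound} and~\ref{lem:repairvalid}. The other operations clearly preserve soundness and do not increase the value, where freezing an edge in Step~\ref{s:fix} moves its price into $p_0$. Guard deletions and Step~\ref{s:fix} preserve validity by Lemma~\ref{lem:valid}(ii) and (iii).

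After Step~\ref{s:clean}, all minimal guards are robust. So Step~\ref{s:lp} preserves validity by Lemma~\ref{lem:valid}(i), and the set in Step~\ref{s:guard} exists by Lemma~\ref{lem:progress}. If it becomes a guard, then $\cG$ stays laminar, all minimal guards are still robust, and $x$ remains feasible for \eqref{lp}. Lemma~\ref{lem:valid}(i) applies again.
\end{proof}

\begin{lemma}\label{lem:time}
The algorithm runs in polynomial time.
\end{lemma}
\begin{proof}
In a repair of type \ref{cB} or \ref{cC}, the edge $uv$ leaves a core, namely the exit or $K$. So $H$ has at most two edge-disjoint $u$--$v$ paths, and doubling $uv$ adds one. For some $j\le3$, the partition of $V$ into $j$-edge-connected classes of $H$ therefore becomes coarser. Since $H$ only grows, there are at most $3n$ such repairs. Together they add at most $6n^2$ edges to $F$.

Step~\ref{s:fix} and repairs of type \ref{cA} decrease $|F|$, so they occur at most $|E|+6n^2$ times. Between two consecutive changes to $H$ or $F$, the algorithm first deletes guards and then adds guards. Every added guard is new, because it crosses an intact core. As $\cG$ is laminar, there are $O(n)$ such operations in each interval.

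It remains to implement the steps. A core is connected in $H$, so it is a component of $H$ after the removal of at most two edges. All cores can thus be listed. Likewise, a set that contains no core and has $d$-value at most $4$ is connected in $H$. So robustness of $B$ can be tested by removing at most two edges from $H[B]$ in all possible ways.

Separation for \eqref{lp} takes one minimum cut computation between each intact core and $r$. An optimal vertex can therefore be found by the ellipsoid method~\cite{GLS81}. By Lemma~\ref{lem:valid}(iv), every tight set is within a factor $5/3$ of the minimum cut for $w$. Cuts within a constant factor of the minimum can be listed in polynomial time~\cite{NNI97}, which implements Step~\ref{s:guard}.

Vertices of \eqref{lp} have polynomial encoding length, and the scenario probabilities are obtained from the current values by additions, subtractions, and comparisons. If the costs are scaled to integers, all prices stay integral, and each repair at most doubles the largest price. Finally, converting a completion amounts to undoing the recorded steps in reverse order, as in the proof of Lemma~\ref{lem:sound}.
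\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
When the algorithm stops, $F=\emptyset$ and hence $w=d$. By \ref{v2}, there is no intact core. By Lemma~\ref{lem:valid}(i), there is then no guard, and so no core at all. Thus $H$ is $3$-edge-connected, and the empty set is a completion. By Lemma~\ref{lem:run}, it converts to a $3$-ECSS solution of $G$ of cost at most $p_0\le c^\top y$. Lemma~\ref{lem:time} gives the running time.
\end{proof}

\appendix
\section{A Limit for Subset $k$-ECSS}\label{app}

Kumar and Swamy~\cite{KS25} ask whether additive guarantees extend to more general survivable network design problems. Relative to the cut LP they do not, even when only three terminals have to be connected.

\begin{observation}
For every $k$ there is an instance with three terminals and a fractional solution that $k$-edge-connects them, such that no subgraph of at most the same cost gives all three pairs of terminals connectivity greater than $5k/6$.
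\end{observation}
\begin{proof}
Take $k$ disjoint triangles of non-terminals, with edges of cost $1$. Join the $i$th vertex of every triangle to the $i$th terminal by an edge of cost $0$. Give the triangle edges value $1/2$ and all other edges value $1$. Each triangle can then carry one unit of flow between any two terminals, and the total cost is $3k/2$.

Suppose a subgraph with $m$ triangle edges $\ell$-edge-connects the terminals. Each terminal must have at least $\ell$ neighbors that are incident to a chosen triangle edge. A triangle with $j$ chosen edges provides at most $j+1$ such vertices. Hence $3\ell\le m+k$, and $m\le3k/2$ forces $\ell\le5k/6$.
\end{proof}

\end{document}
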